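\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\two}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\newcommand{\RP}{\mathbb{RP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Normal curvature of products]{Normal curvature of immersed\\ $S^2\times S^2$ and $\RP^2\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed $S^2\times S^2$ in the closed unit ball of $\mathbb R^{10}$ with all normal curvatures smaller than $\sqrt{5/3}$. Chodosh and Li asked whether $\sqrt{5/3}$ is the least possible value, so the answer is negative. The embedding is built from quaternion multiplication and a radial weight, which is found by solving three inequalities in one variable. Another radial weight gives a sharp lower bound: for $\RP^2\times S^1$, the infimum of the normal curvature is $\sqrt{39/23}$. Finally, we prove that an immersion of $S^2\times S^2$ inducing a product of round metrics never goes below $\sqrt{5/3}$.
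\end{abstract}
\maketitle

\section{Introduction}

A closed manifold $M$ has to bend in order to fit inside the closed unit ball $B^q\subset\mathbb R^q$, and Gromov~\cite{gromov2022, gromov2025} proposed to determine by how much. The \emph{normal curvature} $c(X)$ of a smooth immersion $X\colon M\looparrowright B^q$ is the maximum of $\lvert\two(v,v)\rvert$ over all unit tangent vectors $v$, where $\two$ is the second fundamental form. Let $\mathcal C(M)$ be the infimum of $c(X)$ over all $X$ and all $q$. Constructions of Gromov~\cite{gromov2022, gromov2023} and a theorem of Petrunin~\cite{petrunin2024} give $\mathcal C(T^n)=\sqrt{3n/(n+2)}$.

Products of spheres of higher dimension were studied by Chodosh and Li~\cite{chodosh2026}, who immersed them by sums of tensor products of Veronese maps. They proved that this construction is optimal for $S^n\times S^1$, where it gives $\sqrt{3/2}$. For $S^2\times S^2$ they obtained an immersion into $B^{14}$ with normal curvature $\sqrt{5/3}$, and asked whether it is optimal as well.

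\begin{question}[{\cite[sec.~1.4]{chodosh2026}}]\label{q:main}
Is $\mathcal C(S^2\times S^2)$ equal to $\sqrt{5/3}$?
\end{question}

Our main result shows that it is not.

\begin{theorem}\label{thm:main}
There is a smooth embedding $X\colon S^2\times S^2\hookrightarrow\partial B^{10}$ such that $c(X)<\sqrt{5/3}$.
\end{theorem}

We prove this in section~\ref{sec:proof} by a perturbation that shares its use of a free radial weight with a method for lower bounds. In his work on tori, Raffaelli~\cite{raffaelli2026} treats the radial weight in Petrunin's conformal argument as an unknown. The resulting condition is affine in the remaining geometric variable, so it reduces to differential inequalities on an interval. We start from an embedding with normal curvature $\sqrt{5/3}$ which, unlike that of Chodosh and Li, attains this value only in exceptional directions. We then weight its two components by an unknown function of the distance between the points $x,y\in S^2$. A similar reduction leads to three inequalities. No constant satisfies them, but a quadratic polynomial does.

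Radial weights can also show that a tensor product construction is optimal. In section~\ref{sec:rp2} we obtain the following exact value.

\begin{theorem}\label{thm:rp2}
$\mathcal C(\RP^2\times S^1)=\sqrt{39/23}$.
\end{theorem}

The estimate in \cite[Prop.~2]{chodosh2026} gives the lower bound $\sqrt{3/2}$ for this manifold. To reach the sharp constant, we apply an anisotropic form of Petrunin's averaging argument along a projective plane of least weighted area. The use of the inequalities of Fenchel and Pu in the last step follows Chow and Wan~\cite{chow2026II}, who determined $\mathcal C(\RP^3)$.

The embedding in Theorem~\ref{thm:main} has less symmetry than the maps of Chodosh and Li, and this is unavoidable. In section~\ref{sec:threshold} we prove that $\sqrt{5/3}$ is the minimum among immersions that induce a product of round metrics, whatever the radii. We do not determine $\mathcal C(S^2\times S^2)$, and our perturbation argument does not quantify its distance from $\sqrt{5/3}$. We also leave open the companion question in \cite{chodosh2026}, whether $\mathcal C(S^2\times T^2)=\sqrt{9/5}$.

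The proof of Theorem~\ref{thm:main} makes no use of associativity. With octonions in place of quaternions, it gives an embedding $S^6\times S^6\hookrightarrow\partial B^{22}$ with normal curvature less than $\sqrt{5/3}$, whereas the bound in \cite{chodosh2026} is $\sqrt{13/7}$.

For the general theory of immersions with controlled curvature we refer to Gromov's lectures~\cite{gromov2025}. Other sharp results concern projective planes~\cite{petrunin2024b} and, under additional assumptions on the metric, complex and quaternionic projective spaces~\cite{chow2026}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Regard $S^2$ as the unit sphere in the space $\im\mathbb H$ of imaginary quaternions. Define two maps from $S^2\times S^2$ to unit spheres by
\begin{equation*}
P(x,y)=\frac{(x,y)}{\sqrt2}\in\mathbb R^6,\qquad Q(x,y)=xy\in\mathbb H=\mathbb R^4.
\end{equation*}
Let $h\colon[-1,1]\to\mathbb R$ be a smooth function, to be chosen later. For $\varepsilon$ close to $0$, put
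\begin{equation}\label{eq:ansatz}
X=\bigl(\sqrt{1-\alpha}\,P,\ \sqrt{\alpha}\,Q\bigr),\qquad \alpha=\frac15+\varepsilon h(t),\qquad t=\langle x,y\rangle.
\end{equation}
Then $\lvert X\rvert=1$. Normalizing the first component of $X$ recovers $P$, so $X$ is an embedding into $\partial B^{10}$.

Let $\mathcal S$ be the unit tangent bundle of the standard product metric. It consists of the vectors $v=(u,w)\in T_xS^2\oplus T_yS^2$ such that
\begin{equation*}
U+V=1,\qquad\text{where } U=\lvert u\rvert^2,\quad V=\lvert w\rvert^2.
\end{equation*}
A dot will denote differentiation along the geodesic of the product metric with velocity $v$; thus $\ddot x=-Ux$ and $\ddot y=-Vy$. This curve need not be a geodesic of the metric induced by $X$, but $\two(v,v)$ is still the normal component of $\ddot X$. Writing $\ddot X^\top$ for the tangential component, we set
\begin{equation}\label{eq:defect}
D_\varepsilon(v)=\frac53\lvert\dot X\rvert^4-\lvert\two(v,v)\rvert^2=\frac53\lvert\dot X\rvert^4-\lvert\ddot X\rvert^2+\lvert\ddot X^\top\rvert^2.
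\end{equation}
This is a smooth function of $(\varepsilon,v)$. The normal curvature in the direction $v$ is $\lvert\two(v,v)\rvert/\lvert\dot X\rvert^2$, and $\mathcal S$ is compact. Our goal is therefore to make $D_\varepsilon$ positive on all of $\mathcal S$.

Polarizing $\lvert ab\rvert=\lvert a\rvert\lvert b\rvert$ gives
\begin{equation}\label{eq:polar}
\langle ab,a'b'\rangle+\langle ab',a'b\rangle=2\langle a,a'\rangle\langle b,b'\rangle
\end{equation}
for all $a,a',b,b'\in\mathbb H$. In particular, we may define
\begin{equation*}
\mu=\langle uy,xw\rangle=-\langle uw,xy\rangle.
\end{equation*}
Since $\dot Q=uy+xw$ and $\ddot Q=-xy+2uw$, we have
\begin{equation*}
\lvert\dot P\rvert^2=\frac12,\qquad \lvert\ddot P\rvert^2=\frac12-UV,\qquad \lvert\dot Q\rvert^2=1+2\mu,\qquad \lvert\ddot Q\rvert^2=1+4\mu+4UV.
\end{equation*}
By \eqref{eq:polar}, both $xy$ and $uw$ are orthogonal to $uy$ and to $xw$. Hence $\langle\dot Q,\ddot Q\rangle=0$, and $Q$, like $P$, moves with constant speed.

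For a curve $\gamma$ of constant speed in a unit sphere and a scalar function $r$, the curve $\Gamma=r\gamma$ satisfies
\begin{equation*}
\lvert\dot\Gamma\rvert^2=\dot r^2+r^2\lvert\dot\gamma\rvert^2,\qquad \lvert\ddot\Gamma\rvert^2=\ddot r^2+(4\dot r^2-2r\ddot r)\lvert\dot\gamma\rvert^2+r^2\lvert\ddot\gamma\rvert^2.
\end{equation*}
We apply this to the two components of $X$. In both cases $\dot r$ and $\ddot r$ are $O(\varepsilon)$. Up to an error $O(\varepsilon^2)$, the quantity $2r\ddot r$ equals $-\ddot\alpha$ for the first component and $\ddot\alpha$ for the second. Consequently,
\begin{align}
\lvert\dot X\rvert^2&=\frac{1+\alpha}{2}+2\alpha\mu+O(\varepsilon^2),\label{eq:speed}\\
\lvert\ddot X\rvert^2&=\frac{1+\alpha}{2}+4\alpha\mu+(5\alpha-1)UV-\Bigl(\frac12+2\mu\Bigr)\ddot\alpha+O(\varepsilon^2).\label{eq:acceleration}
\end{align}

Consider first $\varepsilon=0$. Then $\lvert\dot X\rvert^2=(3+2\mu)/5$ and $\lvert\ddot X\rvert^2=(3+4\mu)/5$, so \eqref{eq:defect} becomes a sum of squares:
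\begin{equation}\label{eq:squares}
D_0=\frac{4}{15}\mu^2+\lvert\ddot X^\top\rvert^2\geq0.
\end{equation}
Let $\mathcal Z\subset\mathcal S$ be the zero set of $D_0$. We claim that every $v\in\mathcal Z$ satisfies
\begin{equation}\label{eq:zeros}
UV=0,\qquad\text{or}\qquad y=\pm x\ \text{ and }\ \langle u,w\rangle=0.
\end{equation}
To see this, note that $\ddot P$ is orthogonal to the image of $dP$, and $Q$ is orthogonal to the image of $dQ$. Thus, for every tangent vector $(\tilde u,\tilde w)$ at $(x,y)$,
\begin{equation*}
\langle\ddot X,dX(\tilde u,\tilde w)\rangle=\frac25\langle uw,\tilde uy+x\tilde w\rangle.
\end{equation*}
If $v\in\mathcal Z$, then all these products vanish, and so does $\langle uw,xy\rangle=-\mu$. Since $x$ and the vectors $\tilde u$ span $\im\mathbb H$, the quaternion $uw$ is orthogonal to $(\im\mathbb H)y$. Right multiplication by $y$ is an isometry, so $uw\in\mathbb Ry$. In the same way, $uw\in\mathbb Rx$. If $UV\neq0$, then $uw\neq0$, and therefore $y=\pm x$. Moreover, $uw$ is then imaginary, so its real part $-\langle u,w\rangle$ vanishes. This proves \eqref{eq:zeros}.

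Next, define
\begin{equation*}
R=2\,\frac{\partial D_\varepsilon}{\partial\varepsilon}\Big|_{\varepsilon=0}.
\end{equation*}
The theorem will follow once we find $h$ such that $R>0$ on $\mathcal Z$. Indeed, by compactness, there is then an open neighborhood $\mathcal N$ of $\mathcal Z$ on which $\partial D_\varepsilon/\partial\varepsilon>0$ for all sufficiently small $\lvert\varepsilon\rvert$. By \eqref{eq:squares}, $D_\varepsilon>0$ on $\mathcal N$ for small $\varepsilon>0$. On the compact set $\mathcal S\setminus\mathcal N$, the function $D_0$ is bounded away from zero, so $D_\varepsilon$ stays positive there too.

On $\mathcal Z$ we have $\mu=0$. Also, $\ddot X^\top$ vanishes there at $\varepsilon=0$, so the last term of \eqref{eq:defect} does not contribute to $R$. Using
\begin{equation*}
\ddot\alpha=\varepsilon\bigl(h''(t)\dot t^2+h'(t)\ddot t\,\bigr),\qquad \dot t=\langle u,y\rangle+\langle x,w\rangle,\qquad \ddot t=-t+2\langle u,w\rangle,
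\end{equation*}
and noting that $\langle u,w\rangle=0$ in both cases of \eqref{eq:zeros}, we obtain from \eqref{eq:speed} and \eqref{eq:acceleration}
\begin{equation}\label{eq:remainder}
R=h(t)-th'(t)+h''(t)\dot t^2-10UVh(t)\qquad\text{on }\mathcal Z.
\end{equation}

We now eliminate the direction $v$; compare \cite[sec.~2]{raffaelli2026}. In the first case of \eqref{eq:zeros}, one of the points $x,y$ is at rest and the other moves with unit speed, so $0\leq\dot t^2\leq1-t^2$. The expression \eqref{eq:remainder} is affine in $\dot t^2$. Its positivity at the two extreme values reads
\begin{alignat}{2}
h(t)-th'(t)&>0&\qquad&\text{for }t\in[-1,1],\label{eq:endpoint1}\\
h(t)-th'(t)+(1-t^2)h''(t)&>0&&\text{for }t\in[-1,1].\label{eq:endpoint2}
\end{alignat}
In the second case, $t=\pm1$ and $\dot t=0$, and \eqref{eq:remainder} is affine in $UV\in[0,1/4]$. The value $UV=0$ is covered by \eqref{eq:endpoint1}, while $UV=1/4$ gives
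\begin{equation}\label{eq:endpoint3}
h(t)-th'(t)>\frac52h(t)\qquad\text{for }t=\pm1.
\end{equation}

A constant $h$ would have to be positive by \eqref{eq:endpoint1} and negative by \eqref{eq:endpoint3}, which is why the weight must vary. For a positive $h$, condition~\eqref{eq:endpoint3} asks for a steep decrease toward $t=\pm1$, and \eqref{eq:endpoint2} limits the concavity available to produce it. With $h(t)=1-bt^2$, the three conditions become
\begin{equation*}
1+bt^2>0,\qquad 1-2b+3bt^2>0,\qquad 1+b>\frac52(1-b).
\end{equation*}
All of them hold when
\begin{equation*}
\frac37<b<\frac12,
\end{equation*}
for example when $b=4/9$. Hence, for $h(t)=1-4t^2/9$ and every sufficiently small $\varepsilon>0$, the embedding \eqref{eq:ansatz} satisfies $c(X)<\sqrt{5/3}$. \qed

\section{Proof of Theorem~\ref{thm:rp2}}\label{sec:rp2}

The upper bound comes from a tensor product of the kind used in \cite[sec.~3]{chodosh2026}. Let $\Phi\colon\RP^2\to S^4\subset\mathbb R^5$ be the Veronese embedding, which satisfies $\lvert\ddot\Phi\rvert^2=\frac43\lvert\dot\Phi\rvert^4$ along every geodesic. Define $X\colon\RP^2\times\mathbb R\to\partial B^{12}\subset\mathbb C^6$ by
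\begin{equation}\label{eq:model}
X(x,s)=\bigl(\sqrt a\,e^{i\omega s}\Phi(x),\ \sqrt{1-a}\,e^{i\eta s}\bigr),
\end{equation}
where $0<a<1$ and $\omega,\eta>0$. The induced metric is a product, and along its geodesics
\begin{align*}
\lvert\dot X\rvert^2&=a\lvert\dot\Phi\rvert^2+\bigl(a\omega^2+(1-a)\eta^2\bigr)\dot s^2,\\
\lvert\ddot X\rvert^2&=\frac{4a}{3}\lvert\dot\Phi\rvert^4+6a\omega^2\lvert\dot\Phi\rvert^2\dot s^2+\bigl(a\omega^4+(1-a)\eta^4\bigr)\dot s^4.
\end{align*}
For $a=92/117$, $\omega^2=13/23$, and $\eta^2=13/5$, we have $a\omega^2+(1-a)\eta^2=1$ and
\begin{equation*}
\frac{4}{3a}=3\omega^2=a\omega^4+(1-a)\eta^4=\frac{39}{23}.
\end{equation*}
Thus $\lvert\ddot X\rvert^2=\frac{39}{23}\lvert\dot X\rvert^4$. An arbitrarily small change of $\eta$ makes $\eta/\omega$ rational, and then $X$ descends to $\RP^2\times S^1$. The normal curvature depends continuously on $\eta$, so $\mathcal C(\RP^2\times S^1)\leq\sqrt{39/23}$.

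For the lower bound, let $X\colon M=\RP^2\times S^1\looparrowright B^q$ be any immersion. Write $g$ for the induced metric and $c=c(X)$, and set
\begin{equation*}
f=\frac k2\lvert X\rvert^2,
\end{equation*}
with a constant $k$ to be determined. We use two facts from \cite[sec.~2]{bray2010} about a closed Riemannian $3$-manifold that contains an embedded projective plane: every such plane is $\pi_1$-injective, and one of them has least area. Applying them to the conformal metric $e^{-f}g$, we obtain a smooth embedded projective plane $\Sigma$ that minimizes $\int_\Sigma e^{-f}$. Here and below, all geometric quantities refer to $g$.

The generator of $\pi_1(\Sigma)$ maps to the only element of order two in $\pi_1(M)=\mathbb Z_2\times\mathbb Z$. It therefore reverses the orientations of both $\Sigma$ and $M$, and so $\Sigma$ has a global unit normal $\nu$. Let $A=\nabla\nu$ be the shape operator of $\Sigma$ in $M$, and let $f_\nu=\langle\nabla f,\nu\rangle$. The first and second variation formulas for weighted area (see, e.g., \cite{cheng2015}) give $\tr A=f_\nu$ and
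\begin{equation*}
\int_\Sigma\bigl(\Ric(\nu,\nu)+\nabla^2f(\nu,\nu)+\lvert A\rvert^2\bigr)\phi^2e^{-f}\leq\int_\Sigma\lvert\nabla^\Sigma\phi\rvert^2e^{-f}
\end{equation*}
for every smooth function $\phi$ on $\Sigma$. With $\phi=e^{f/2}$, this becomes
\begin{equation}\label{eq:stability}
0\geq\int_\Sigma\Bigl(\Ric(\nu,\nu)+\nabla^2f(\nu,\nu)+\lvert A\rvert^2-\frac14\lvert\nabla^\Sigma f\rvert^2\Bigr).
\end{equation}
At each point of $\Sigma$, choose an orthonormal basis $e_1,e_2,e_3=\nu$, and let $K_{ij}$ be the sectional curvature of $M$ on the plane spanned by $e_i,e_j$. The Gauss--Bonnet theorem and the identity $\int_\Sigma\Delta_\Sigma f=0$ give
\begin{align}
2\pi&=\int_\Sigma\Bigl(K_{12}+\frac12f_\nu^2-\frac12\lvert A\rvert^2\Bigr),\label{eq:gaussbonnet}\\
0&=\int_\Sigma\bigl(\nabla^2f(e_1,e_1)+\nabla^2f(e_2,e_2)-f_\nu^2\bigr).\label{eq:divergence}
\end{align}

To combine these relations, introduce
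\begin{equation*}
(m_1,m_2,m_3)=(4,4,5),\qquad W=\sum_im_i\two(e_i,e_i).
\end{equation*}
The coefficients are suggested by the optimal map \eqref{eq:model}, for which $W=-13X$ when $e_3=\partial_s$. Multiply \eqref{eq:stability} by $80$, multiply \eqref{eq:gaussbonnet} and \eqref{eq:divergence} by $64$, and add. Since $\lvert A\rvert^2\geq f_\nu^2/2$, we have
\begin{equation*}
48\lvert A\rvert^2-32f_\nu^2-20\lvert\nabla^\Sigma f\rvert^2\geq-20\lvert\nabla f\rvert^2,
\end{equation*}
and hence
\begin{equation}\label{eq:sum}
128\pi\geq\int_\Sigma\Bigl(64K_{12}+80\Ric(\nu,\nu)+16\sum_im_i\nabla^2f(e_i,e_i)-20\lvert\nabla f\rvert^2\Bigr).
\end{equation}

We estimate the curvature terms by averaging $\lvert\two(v,v)\rvert^2\leq c^2\lvert v\rvert^4$. Instead of the uniform measure on unit vectors used in \cite{petrunin2024}, take $v=\sum_iz_ie_i$, where the $z_i$ are independent centered Gaussian variables with variances $m_i$. This yields
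\begin{equation*}
\lvert W\rvert^2+2\sum_{i,j}m_im_j\lvert\two(e_i,e_j)\rvert^2\leq c^2\Bigl(\Bigl(\sum_im_i\Bigr)^2+2\sum_im_i^2\Bigr)=283c^2.
\end{equation*}
By the Gauss equation,
\begin{equation*}
\sum_{i,j}m_im_j\lvert\two(e_i,e_j)\rvert^2=\lvert W\rvert^2-2\sum_{i<j}m_im_jK_{ij},
\end{equation*}
and therefore
\begin{equation*}
64K_{12}+80\Ric(\nu,\nu)\geq3\lvert W\rvert^2-283c^2.
\end{equation*}
Let $X^\top$ and $X^\perp$ be the components of $X$ tangent and normal to $M$. Then $\nabla f=kX^\top$ and $\sum_im_i\nabla^2f(e_i,e_i)=k(13+\langle X^\perp,W\rangle)$. It follows that the integrand in \eqref{eq:sum} is at least
\begin{equation*}
3\Bigl\lvert W+\frac{8k}{3}X^\perp\Bigr\rvert^2+208k-\frac{64}{3}k^2\lvert X^\perp\rvert^2-20k^2\lvert X^\top\rvert^2-283c^2.
\end{equation*}
As $20<64/3$ and $\lvert X\rvert\leq1$, this is bounded below by $208k-\frac{64}{3}k^2-283c^2$. The best choice is $k=39/8$, for which
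\begin{equation}\label{eq:area}
128\pi\geq(507-283c^2)\area(\Sigma).
\end{equation}

Finally, a shortest noncontractible loop in $M$ is a closed geodesic. Its image in $\mathbb R^q$ has curvature at most $c$ and, by Fenchel's theorem, total curvature at least $2\pi$. Since $\Sigma$ is $\pi_1$-injective, every noncontractible loop in $\Sigma$ has length at least $2\pi/c$. Pu's inequality~\cite{pu1952} states that a Riemannian projective plane with no noncontractible loop shorter than $\ell$ has area at least $2\ell^2/\pi$. Thus $\area(\Sigma)\geq8\pi/c^2$, and \eqref{eq:area} gives
\begin{equation*}
507-283c^2\leq16c^2.
\end{equation*}
We conclude that $c^2\geq507/299=39/23$. \qed

\section{The $\sqrt{5/3}$ threshold}\label{sec:threshold}

Every map of $S^2\times S^2$ in the family of Chodosh and Li induces a product of round metrics. We now show that their constant cannot be improved by any immersion with this property, equivariant or not.

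\begin{proposition}\label{prop:main}
If $X\colon S^2\times S^2\looparrowright B^q$ induces a product of two round metrics, then $c(X)\geq\sqrt{5/3}$.
\end{proposition}

Let $G_1,G_2$ be the squared radii of the two factors, let $c=c(X)$, and set
\begin{equation*}
\lambda(a)=\frac{3a^2-a}{2}.
\end{equation*}
The next lemma says that, on average, $X$ obeys the curvature formula found for tensor products in \cite[sec.~3.2]{chodosh2026}.

\begin{lemma}\label{lem:average}
There are random variables $a,b$ with values in the set $\{0,1,3,6,\dotsc\}$ of triangular numbers such that $\mathbb E[a]=G_1$, $\mathbb E[b]=G_2$, and
\begin{equation}\label{eq:moments}
\mathbb E\bigl[U^2\lambda(a)+6UVab+V^2\lambda(b)\bigr]\leq c^2(UG_1+VG_2)^2\qquad\text{for all }U,V\geq0.
\end{equation}
\end{lemma}

\begin{proof}
View $X$ as a map on the product of two unit spheres, with normalized volume. Let $\nabla_i$ and $\Delta_i$ be the covariant derivative and Laplacian of the $i$th factor. Expand $X=\sum X_{ab}$ in spherical harmonics, where
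\begin{equation*}
\Delta_1X_{ab}=-2aX_{ab},\qquad \Delta_2X_{ab}=-2bX_{ab},
\end{equation*}
so that $a$ and $b$ are triangular numbers. The numbers $\int\lvert X_{ab}\rvert^2$ have sum at most $1$. Assigning the missing mass to $(0,0)$, we obtain a probability distribution on the pairs $(a,b)$. Since $\lvert\nabla_iX\rvert^2=2G_i$, its means are $G_1$ and $G_2$.

For $v=(u,w)$ with $\lvert u\rvert^2=U$ and $\lvert w\rvert^2=V$, we have
\begin{equation*}
\two(v,v)=\nabla_1^2X(u,u)+2\nabla_1\nabla_2X(u,w)+\nabla_2^2X(w,w).
\end{equation*}
The average of $\lvert\two(v,v)\rvert^2$ over the directions of $u$ and $w$ is therefore
\begin{multline*}
\frac{U^2}{8}\bigl(\lvert\Delta_1X\rvert^2+2\lvert\nabla_1^2X\rvert^2\bigr)+\frac{V^2}{8}\bigl(\lvert\Delta_2X\rvert^2+2\lvert\nabla_2^2X\rvert^2\bigr)\\
+UV\Bigl(\frac12\langle\Delta_1X,\Delta_2X\rangle+\lvert\nabla_1\nabla_2X\rvert^2\Bigr).
\end{multline*}
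Bochner's formula and integration by parts give
\begin{equation*}
\int\lvert\nabla_i^2X\rvert^2=\int\bigl(\lvert\Delta_iX\rvert^2-\lvert\nabla_iX\rvert^2\bigr),\qquad \int\lvert\nabla_1\nabla_2X\rvert^2=\int\langle\Delta_1X,\Delta_2X\rangle.
\end{equation*}
Hence the integral of the average equals the left-hand side of \eqref{eq:moments}. The lemma follows, since $\lvert\two(v,v)\rvert\leq c(UG_1+VG_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:main}}]
For a triangular number $a$ we have $\lambda(a)\geq a^2\geq a$. Taking $(U,V)=(1,0)$ in \eqref{eq:moments} gives $c^2\geq1/G_1$, which settles the case $G_1\leq3/5$.

Suppose next that $G_2\geq9/5$. Add the inequalities \eqref{eq:moments} for
\begin{equation*}
(U,V)=(1/G_1,0),\quad(1/G_1,1/G_2),\quad(0,1/G_2),
\end{equation*}
with weights $2$, $2$, and $4$. Using $\lambda(a)\geq a^2$ and the Cauchy--Schwarz inequality, we get
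\begin{equation*}
14c^2\geq\mathbb E\Bigl[\Bigl(\frac{2a}{G_1}+\frac{3b}{G_2}\Bigr)^2\Bigr]-\frac{3}{G_2}\geq25-\frac53=\frac{70}{3},
\end{equation*}
so again $c^2\geq5/3$.

By symmetry between the factors, we may now assume that $(G_1,G_2)$ lies in the square $[3/5,9/5]^2$. For $\theta\in[0,1]$, adding \eqref{eq:moments} for $(1,0)$, $(0,1)$, and $(1,1)$ with weights $1-\theta$, $1-\theta$, and $\theta$ gives
\begin{equation*}
\mathbb E\bigl[\lambda(a)+\lambda(b)+6\theta ab\bigr]\leq c^2N_\theta,\qquad N_\theta=G_1^2+G_2^2+2\theta G_1G_2.
\end{equation*}
With $\sigma=a+b$, we have the identities
\begin{align*}
\lambda(a)+\lambda(b)+3ab&=7\sigma-9+\frac32(\sigma-2)(\sigma-3),\\
\lambda(a)+\lambda(b)+\frac92ab&=\frac{11\sigma-9}{2}+\frac32\bigl((\sigma-1)(\sigma-3)+ab\bigr).
\end{align*}
In each line the last term is nonnegative, because $\sigma$ is an integer and $\sigma=2$ forces $a=b=1$. Choosing $\theta=1/2$ and $\theta=3/4$, we deduce
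\begin{align}
\Bigl(c^2-\frac53\Bigr)N_{1/2}&\geq7(G_1+G_2)-9-\frac53N_{1/2},\label{eq:upper}\\
\Bigl(c^2-\frac53\Bigr)N_{3/4}&\geq\frac{11(G_1+G_2)-9}{2}-\frac53N_{3/4}.\label{eq:lower}
\end{align}
Both right-hand sides are concave in $(G_1,G_2)$ and vanish at $(3/5,9/5)$ and $(9/5,3/5)$. That of \eqref{eq:upper} also vanishes at $(9/5,9/5)$, and that of \eqref{eq:lower} at $(3/5,3/5)$. Each is therefore nonnegative on the triangle spanned by its three listed zeros. The two triangles cover the square, and so $c^2\geq5/3$.
\end{proof}

\end{document}
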